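# A short proof of the sharp $L^p$ estimates for powers of the complex Riesz transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carbonaro, Dragičević and Kovač proved that the $L^p$ norm of the $k$-th power of the complex Riesz transform is comparable to $k^{1-2/p^*}(p^*-1)$, uniformly in $k$ and $p$. We deduce both halves of this theorem from one application of the mean value inequality to the kernel. For the lower bound we test on the indicator function of the unit disc. For the upper bound we use the classical Calderón–Zygmund decomposition, with its height and its squares both scaled by $k$. The same kernel estimate shows that the $L^\infty\to BMO$ norm is comparable to $k$, which removes a logarithm from the known bound.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. The complex Riesz transform $R$ is the Fourier multiplier with symbol $\bar\zeta/|\zeta|$. Write $\|R^k\|_p$ for the norm of $R^k$ on $L^p(\mathbb C)$, and put $p^*=\max\{p,p/(p-1)\}$.

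**Theorem 1.** *For every integer $k\ge1$ and every $1<p<\infty$,*
$$
\frac1{192}\,k^{1-2/p^*}(p^*-1)\;\le\;\|R^k\|_p\;\le\;50\,k^{1-2/p^*}(p^*-1).
$$

This is the main theorem of Carbonaro, Dragičević and Kovač [CDK, Theorem 1.1], stated there with unspecified absolute constants. It gives the asymptotic answer to a question raised by Iwaniec and Martin [IM]. We have not optimized the constants. Negative powers have the same norms, since the reflection $z\mapsto\bar z$ conjugates $R^k$ to $R^{-k}$.

### Previous proofs

*Upper bound.* Dragičević, Petermichl and Volberg [DPV] proved it for even $k$, and [CDK] repeats their argument for all $k$. The argument rests on the deep weak $(1,1)$ theorem for rough singular integrals of Christ and Rubio de Francia [CR] and Hofmann [H]. It then applies the Marcinkiewicz and Riesz–Thorin theorems in turn. The extension to higher dimensions by Bulj and Kovač [BK] also uses rough singular integrals.

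*Lower bound.* The even case is in [DPV] and [D]. The odd case is the main subject of [CDK], which gives three proofs: by oscillatory integrals, by superpositions of Gaussians, and by Riesz potentials. Each constructs a family of approximations to a homogeneous function such as $|z|^{-2/p}$ and estimates the errors. The last two give the finer Gamma-function bound recalled in Proposition 4 below. The second is generalized in [BK].

*Related results.* Stolyarov [S] obtained the sharp power of the large parameter for related multipliers, without the sharp dependence on $p$. He used an endpoint multiplier theorem of Seeger for the upper bound, and asymptotics of a frequency-localized kernel for the lower bound. The identity $\|R^2\|_p=p^*-1$ was recently proved in [A], but iterating it gives bounds that grow exponentially in $k$.

### What is new

1. The lower bound comes from a single test function, the same for every $k$ and $p$. There is no approximating family, no special function and no distinction between odd and even $k$.
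2. The upper bound is proved directly. It uses no theorem on singular integrals, rough or smooth, and no interpolation theorem.
3. We prove $\|R^k\|_{L^\infty\to BMO}\sim k$. The bounds in [CDK, Theorem 1.3] were $k\lesssim\|R^k\|_{L^\infty\to BMO}\lesssim k\log(k+1)$.

The proof of Theorem 1 occupies Sections 2–4. It relies only on Plancherel's theorem, the Lebesgue differentiation theorem and the classical formula for the kernel of $R^k$, which we rederive in the Appendix. Section 5 is not needed for Theorem 1. It contains the $BMO$ result and short proofs of the other norm estimates of [CDK].

### Sources of the ideas

Stolyarov [S] also tests on the indicator of a disc. He does so after frequency localization and uses only the region $|z|\sim k$. We keep the whole tail $|z|\gtrsim k$ of the original kernel, and this tail supplies the factor $p^*-1$.

The decomposition in Section 4 is that of Calderón and Zygmund [CZ], and adjusting its height is a standard device. The idea of imposing Hörmander's condition on an oscillating kernel only beyond an enlarged distance goes back to C. Fefferman [F]. The final integration is a variant of Marcinkiewicz's argument.

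## 2. The kernel estimate

Fix $k\ge1$ and write $T=R^k$. Integrals over subsets of $\mathbb C$ are with respect to area. We write $D$ for the unit disc and $f_S$ for the mean of $f$ over a set $S$.

By Plancherel's theorem $T$ is an isometry of $L^2$, which settles the case $p=2$. The norm $\|T\|_p$, a priori possibly infinite, is computed on $L^p\cap L^2$. The symbol has parity $(-1)^k$, so $\int (Tf)\,g=(-1)^k\int f\,Tg$ for $f,g\in L^2$. By duality, $\|T\|_p=\|T\|_{p/(p-1)}$. We may therefore assume that
$$
1<p<2,\qquad\text{in which case}\qquad k^{1-2/p^*}(p^*-1)=\frac{k^{2/p-1}}{p-1}.
$$

If $f\in L^2$ vanishes outside a compact set $S$, then for almost every $z\notin S$,
$$
Tf(z)=\int K(z-w)f(w)\,dw,\qquad K(re^{i\theta})=\frac{i^k k}{2\pi}\,\frac{e^{-ik\theta}}{r^2}. \tag{1}
$$
See [SW, Chapter IV, Theorem 4.5] or the Appendix.

At the point $re^{i\theta}$, the derivative of $K$ in the direction $e^{i(\theta+\alpha)}$ is $-(2\cos\alpha+ik\sin\alpha)K/r$. Its modulus is at most $2k|K|/r=k^2/(\pi r^3)$. The mean value inequality therefore gives
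$$
|K(z-w)-K(z)|\le\frac{8k^2|w|}{\pi|z|^3}=\frac{16k|w|}{|z|}\,|K(z)|\qquad\text{for }|w|\le\frac{|z|}2. \tag{2}
$$
Thus a translation by $w$ hardly changes $K(z)$ once $|z|$ is much larger than $k|w|$. Both bounds follow from this fact.

## 3. The lower bound

By (2),
$$
|K(z-w)-K(z)|\le\tfrac12|K(z)|\qquad\text{for }|w|\le1,\ |z|\ge32k. \tag{3}
$$
Integrating over $w\in D$ and using (1), we get
$$
|T\mathbf 1_D(z)|\ge\frac\pi2|K(z)|=\frac{k}{4|z|^2}\qquad\text{for a.e. }|z|\ge32k.
$$
Hence
$$
\|T\|_p^p\ge\frac1\pi\int_{|z|\ge32k}\Big(\frac k{4|z|^2}\Big)^p dz
=\frac{4^{-p}\,32^{2-2p}\,k^{2-p}}{p-1}\ge128^{-p}\,\frac{k^{2-p}}{p-1}.
$$
For $t=p-1\in(0,1)$ we have $t^{-1/p}=t^{t/p}/t\ge t^t/t$, and $t^t\ge e^{-1/e}>2/3$. Taking $p$-th roots therefore gives
$$
\|T\|_p\ge\frac1{192}\,\frac{k^{2/p-1}}{p-1}.\qquad\square
$$

## 4. The upper bound

Integrating (2) in $z$ gives
$$
\int_{|z|>2kr}|K(z-w)-K(z)|\,dz\le\frac{8k^2r}{\pi}\cdot\frac{2\pi}{2kr}=8k\qquad\text{for }|w|\le r. \tag{4}
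$$
For $\lambda>0$ put
$$
N_\lambda(h)=\big\|\min(|h|,\lambda)\big\|_2 .
$$
This functional is subadditive, and $N_\lambda(h)\le\|h\|_2$.

**Lemma 2.** *For $f\in L^1\cap L^2$ and $\lambda>0$, we have $N_\lambda(Tf)\le7\,(k\lambda\|f\|_1)^{1/2}$.*

*Proof.* Let $Q$ range over the maximal dyadic squares on which the mean of $|f|$ exceeds $k\lambda$. These squares are disjoint, and $\sum|Q|\le\|f\|_1/(k\lambda)$. Put
$$
b_Q=(f-f_Q)\mathbf 1_Q,\qquad b=\sum b_Q,\qquad g=f-b.
$$
By maximality and Lebesgue differentiation, $|g|\le4k\lambda$ almost everywhere. Also $\|g\|_1\le\|f\|_1$. Therefore
$$
N_\lambda(Tg)^2\le\|g\|_2^2\le4k\lambda\|f\|_1 .
$$

If $Q$ has centre $c$ and diameter $2r$, let $Q^*=\{|z-c|\le2kr\}$, so that $|Q^*|=2\pi k^2|Q|$. The union $E$ of these discs satisfies $|E|\le2\pi k\|f\|_1/\lambda$. Since $\int b_Q=0$, formula (1) gives
$$
Tb_Q(z)=\int\big(K(z-w)-K(z-c)\big)\,b_Q(w)\,dw\qquad\text{for a.e. }z\notin Q^*.
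$$
The series $\sum b_Q$ converges in $L^2$, so $|Tb|\le\sum|Tb_Q|$ almost everywhere. By (4),
$$
\int_{\mathbb C\setminus E}|Tb|\le8k\sum\|b_Q\|_1\le16k\|f\|_1 .
$$
It follows that
$$
N_\lambda(Tb)^2\le\lambda^2|E|+\lambda\int_{\mathbb C\setminus E}|Tb|\le(2\pi+16)\,k\lambda\|f\|_1\le25k\lambda\|f\|_1 .
$$
Adding the bounds for $N_\lambda(Tg)$ and $N_\lambda(Tb)$ proves the lemma. $\square$

Now let $f\in L^p\cap L^2$ and $\lambda>0$. Write $f=f_0+f_1$, where $f_1=f\,\mathbf 1_{\{|f|>k\lambda\}}\in L^1\cap L^2$. By the isometry property and Lemma 2,
$$
N_\lambda(Tf)\le\|f_0\|_2+7\,(k\lambda\|f_1\|_1)^{1/2}.
$$
Since $(x+7y)^2\le50(x^2+y^2)$, this yields
$$
\int\min\big(|Tf|^2,\lambda^2\big)\le50\int\min\big(|f|^2,k\lambda|f|\big). \tag{5}
$$
For $a\ge0$, splitting the integrals at $\lambda=a$ and $\lambda=a/k$ respectively shows that
$$
\int_0^\infty\min(a^2,\lambda^2)\,\lambda^{p-3}d\lambda=\frac{2a^p}{p(2-p)},\qquad
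\int_0^\infty\min(a^2,k\lambda a)\,\lambda^{p-3}d\lambda=\frac{k^{2-p}a^p}{(p-1)(2-p)}.
$$
Multiply (5) by $\lambda^{p-3}$ and integrate over $\lambda>0$. The factor $1/(2-p)$ appears on both sides and cancels, so no separate argument is needed near $p=2$. We obtain
$$
\|Tf\|_p^p\le25p\,\frac{k^{2-p}}{p-1}\,\|f\|_p^p .
$$
Hence
$$
\|T\|_p\le\Big(\frac{50}{p-1}\Big)^{1/p}k^{2/p-1}\le50\,\frac{k^{2/p-1}}{p-1}.
$$
This completes the proof of Theorem 1. $\square$

## 5. Complements

### The endpoints

Let $\|h\|_{BMO}=\sup_B|B|^{-1}\int_B|h-h_B|$, where $B$ ranges over all discs. Part (a) below recovers [CDK, Theorem 1.2], and part (b) sharpens [CDK, Theorem 1.3].

**Theorem 3.** *For every integer $k\ge1$:*

(a) $\ k/2\le\|R^k\|_{L^1\to L^{1,\infty}}\le49k$;

(b) $\ 10^{-6}k\le\|R^k\|_{L^\infty\to BMO}\le20k$.

*Proof.* (a) On the dense subspace $L^1\cap L^2$, Lemma 2 gives
$$
\lambda^2\,|\{|Tf|>\lambda\}|\le N_\lambda(Tf)^2\le49k\lambda\|f\|_1 .
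$$
In the other direction, (1) and (2) give $|T\mathbf 1_D(z)|=(1+o(1))\,k/(2|z|^2)$ as $|z|\to\infty$. Therefore
$$
\lim_{\lambda\to0}\lambda\,|\{|T\mathbf 1_D|>\lambda\}|=\frac{\pi k}2=\frac k2\,\|\mathbf 1_D\|_1 .
$$

(b) Let $\|f\|_\infty\le1$, and let $B$ be a disc with centre $c$ and radius $r$. By the usual definition of $T$ on $L^\infty$, the function $Tf$ agrees on $B$, up to an additive constant, with
$$
T(f\mathbf 1_{B^*})(z)+\int_{\mathbb C\setminus B^*}\big(K(z-w)-K(c-w)\big)f(w)\,dw .
$$
Here $B^*$ may be any concentric disc of radius at least $2r$, and we choose the radius $2kr$. The modulus of the first term has mean over $B$ at most $|B|^{-1/2}\|f\mathbf 1_{B^*}\|_2\le2k$. The second term has modulus at most $8k$, by (4). Hence $\|Tf\|_{BMO}\le2(2k+8k)=20k$.

For the lower bound, put
$$
A=\{32k\le|w|\le64k\},\qquad f(w)=\frac{\overline{K(-w)}}{|K(w)|}\,\mathbf 1_A(w),\qquad h=Tf .
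$$
Then $\|f\|_\infty=1$. By (1) and (3), almost everywhere on $D$ we have
$$
\operatorname{Re}h\ge\frac12\int_A|K|=\frac{k\log2}{2}>\frac k3 .
$$
On the larger disc $B=\{|z|<256\}$ we have $|h_B|\le|B|^{-1/2}\|f\|_2=k/4$. Thus
$$
\frac k{12}\le|h_D-h_B|\le\frac1{|D|}\int_B|h-h_B|\le256^2\,\|h\|_{BMO},
$$
and $12\cdot256^2<10^6$. $\square$

### The Gamma-function lower bound

The finer lower bound in [CDK, Theorem 6.1] also has a short proof. We use the same homogeneous functions as [CDK, Section 7]. We cut them off sharply, and the $L^2$ isometry then controls the error.

**Proposition 4.** *If $1<p<2$ and $1/p+1/q=1$, then*
$$
\|R^k\|_q=\|R^k\|_p\ge\frac{\Gamma(1/q)\,\Gamma(1/p+k/2)}{\Gamma(1/p)\,\Gamma(1/q+k/2)} .
$$

*Proof.* Put $e_j(z)=(\bar z/|z|)^j$, and normalize the Fourier transform as in the Appendix. Bochner's formula [SW, Chapter IV, Theorem 4.1] states that, for $j\ge0$ and $0<a<1$, the distributional Fourier transform of $e_j(z)|z|^{-2a}$ is
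$$
c_j(a)\,e_j(\zeta)|\zeta|^{2a-2},\qquad c_j(a)=i^{-j}\pi^{2a-1}\frac{\Gamma(1-a+j/2)}{\Gamma(a+j/2)} .
$$
Let $1/2<a<1/p$ and $u(z)=|z|^{-2a}$. Then $u_0=u\mathbf 1_D\in L^p$ and $u_1=u-u_0\in L^2$.

By Theorem 1 and the Hausdorff–Young inequality, the identity $\widehat{Tf}=e_k\hat f$ extends to all $f\in L^p$. So $Tu_0+Tu_1$ has Fourier transform $e_k\hat u$. Bochner's formula with $j=0$ and $j=k$ now gives
$$
Tu_0+Tu_1=\frac{c_0(a)}{c_k(a)}\,e_k\,u .
$$
Taking norms in $L^p(D)$ and applying Hölder's inequality to $Tu_1$, we get
$$
\Big|\frac{c_0(a)}{c_k(a)}\Big|\,\|u_0\|_p\le\|T\|_p\,\|u_0\|_p+\pi^{1/p-1/2}\|u_1\|_2 .
$$
As $a\uparrow1/p$, the norm $\|u_0\|_p$ tends to infinity while $\|u_1\|_2$ stays bounded. Divide by $\|u_0\|_p$ and pass to the limit. $\square$

## Appendix: the classical kernel formula (1)

We use the normalization $\hat f(\zeta)=\int f(z)e^{-2\pi i\operatorname{Re}(z\bar\zeta)}dz$. The inverse Fourier transform of $e^{-\pi t|\zeta|^2}$ is $t^{-1}e^{-\pi|z|^2/t}$. Applying $(\pi i)^{-k}\partial_z^k$ shows that the inverse transform of $\bar\zeta^ke^{-\pi t|\zeta|^2}$ is $(i\bar z)^kt^{-k-1}e^{-\pi|z|^2/t}$. Hence, for $0<\varepsilon<1$, the multiplier
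$$
m_\varepsilon(\zeta)=\frac{\pi^{k/2}}{\Gamma(k/2)}\,\bar\zeta^k\int_\varepsilon^{1/\varepsilon}e^{-\pi t|\zeta|^2}t^{k/2-1}dt
$$
acts by convolution with the integrable function
$$
K_\varepsilon(z)=\frac{\pi^{k/2}}{\Gamma(k/2)}\,(i\bar z)^k\int_\varepsilon^{1/\varepsilon}e^{-\pi|z|^2/t}\,t^{-k/2-2}dt .
$$
As $\varepsilon\downarrow0$, the two integrals increase to $\Gamma(k/2)(\pi|\zeta|^2)^{-k/2}$ and $\Gamma(k/2+1)(\pi|z|^2)^{-k/2-1}$ respectively.

The first limit shows that $m_\varepsilon\to(\bar\zeta/|\zeta|)^k$ boundedly, so $K_\varepsilon*f\to Tf$ in $L^2$. The second shows that $K_\varepsilon\to K$ away from the origin, with $|K_\varepsilon|\le|K|$. If $f$ vanishes outside the compact set $S$, dominated convergence gives $K_\varepsilon*f(z)\to\int K(z-w)f(w)\,dw$ for every $z\notin S$. This proves (1). $\square$
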